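\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}

\title{The universal integral motivic Chern class\\ for singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hirzebruch class transformation of Brasselet, Sch\"urmann and Yokura unifies Chern, Todd and $L$-classes of singular varieties with rational coefficients. We prove an integral and universal form of their theorem, over any field of characteristic $0$.

We construct a transformation $C_{y*}:K_0(var/X)\to CK(X)$ to connective $K$-homology. It lifts both the motivic Chern class and the integral Chern--Schwartz--MacPherson class, although the first of these does not determine the second. It is surjective, and its kernel is generated by double point degenerations.

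Every transformation from $K_0(var/X)$ to an oriented homology theory which commutes with proper pushdown, with \'etale pullback and with pullback to $X\times\bb A^1$ factors uniquely through $C_{y*}$. No normalization or multiplicativity is assumed. For complex quasi-projective varieties we also extend $C_{y*}$ to mixed Hodge modules.
\end{abstract}

\section*{Introduction}

Varieties are separated schemes of finite type over a field $k$ of characteristic $0$. The group $K_0(var/X)$ is generated by the isomorphism classes of morphisms $Y\to X$, subject to
\begin{equation}\tag{add}
[Y\to X]=[Z\to X]+[Y\setminus Z\to X]\qquad\text{for $Z\subset Y$ closed.}
\end{equation}
We write $\bb L=[\bb A^1\to pt]$, $A_*(X)$ for the Chow group, $G_0(X)$ for the Grothendieck group of coherent sheaves, and $F(X)$ for the constructible functions. The map $e:K_0(var/X)\to F(X)$ takes fibrewise Euler characteristics.

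The main theorem of Brasselet, Sch\"urmann and Yokura \cite[thm.~2.1, 3.1]{BSY} provides transformations
\[
mC_*:K_0(var/X)\to G_0(X)[y],\qquad T_{y*}:K_0(var/X)\to A_*(X)\otimes\bb Q[y].
\]
They commute with proper pushdown, and for smooth $Y$ they send $[id_Y]$ to $\lambda_y(T^*Y)\cap[\cO_Y]$ and to the Hirzebruch class of $Y$. The second is the composition of the first with the modified Todd transformation $td_{(1+y)}=\sum_i(1+y)^{-i}td_i$. At $y=-1,0,1$ it recovers Chern, Todd and $L$-classes.

This leaves three questions. The Chern--Schwartz--MacPherson transformation $c_*$ \cite{Mac,Ke} is integral, but only $c_*\otimes\bb Q$ is recovered: is there an integral unification? What exactly do these classes remember about a variety? And are there other theories of this kind? We answer all three.

Let $\mathcal M_i(X)$ be the category of coherent sheaves with support of dimension at most $i$. The {\em connective $K$-homology\/} of Cai \cite{Cai} is
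\[
CK_i(X):=\operatorname{im}\bigl(K_0\mathcal M_i(X)\to K_0\mathcal M_{i+1}(X)\bigr),\qquad CK(X):=\bigoplus_{i\ge0}CK_i(X).
\]
There are natural maps $\beta:CK_i(X)\to CK_{i+1}(X)$ and $CK_i(X)\to G_0(X)$, $\gamma\mapsto\bar\gamma$. We make $CK(X)$ a $\bb Z[y]$-module by
\[
1+y:=\beta .
\]
Then $CK(X)/(1+y)=A_*(X)$ and $CK(X)/(y)=G_0(X)$, and
\[
\rho:CK(X)\to G_0(X)[y],\qquad \rho(\gamma):=(1+y)^i\,\bar\gamma\quad\text{for }\gamma\in CK_i(X),
\]
is $\bb Z[y]$-linear. A variety $Y$ of pure dimension $n$ has the fundamental class $[Y]:=[\cO_Y]\in CK_n(Y)$, and vector bundles have Chern classes $c_j$ acting on $CK$.

\begin{thm}\label{thm:exist}
There are unique homomorphisms $C_{y*}:K_0(var/X)\to CK(X)$ which commute with proper pushdown and satisfy
\[
C_{y*}([id_Y])=\sum_{j\ge0}(-y)^j\,c_j(TY)\cap[Y]
\]
for $Y$ smooth of pure dimension. The following diagram commutes:
\begin{equation}\label{eq:unify}
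\begin{CD}
F(X) @<e<< K_0(var/X) @= K_0(var/X)\\
@V c_* VV @V C_{y*} VV @VV mC_* V\\
A_*(X) @<y=-1<< CK(X) @>\rho>> G_0(X)[y].
\end{CD}
\end{equation}
\end{thm}

In particular $T_{y*}=td_{(1+y)}\circ\rho\circ C_{y*}$. The new class is strictly finer than $mC_*$, because $c_*\circ e$ does not factor through $mC_*$ (Example \ref{ex:finer}). The value $y=1$ also has an integral meaning, in oriented bordism (Corollary \ref{cor:sign}).

For the second question, call a morphism $t:W\to\bb P^1$ from a smooth pure-dimensional variety a {\em double point degeneration\/} if $W_\infty:=t^*(\infty)$ is a smooth divisor and $t^*(0)=W_1+W_2$, with smooth divisors $W_1,W_2$ meeting transversally in $D$. Any of them may be empty. Let $Deg(X)\subset K_0(var/X)$ be generated by the elements
\begin{equation}\label{eq:dp}\tag{dp}
[W_\infty\to X]-[W_1\to X]-[W_2\to X]+[D\times\bb P^1\to X]
\end{equation}
for all such $W$ which are quasi-projective and proper over $X$.

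\begin{thm}\label{thm:complete}
For every variety $X$, the transformation $C_{y*}$ induces an isomorphism
\[
K_0(var/X)/Deg(X)\ \stackrel{\sim}{\longrightarrow}\ CK(X).
\]
\end{thm}

So $C_{y*}$ is a complete invariant of varieties over $X$ up to cutting, pasting and degeneration. This also determines the image and kernel of $mC_*$ and the kernel of $T_{y*}$ (Corollary \ref{cor:kernel}).

For the third question let $B$ be an oriented homology theory (see Section \ref{sec:CK}), such as Chow groups, $G_0$ or even Borel--Moore homology with coefficients in any commutative ring, or algebraic cobordism. Call a family of homomorphisms $\Phi:K_0(var/X)\to B(X)$ a {\em local transformation\/} if
\begin{itemize}
\item $\Phi$ commutes with projective pushdown;
\item $p^*\Phi([id_Y])=\Phi([id_{Y'}])$ for $Y,Y'$ smooth and quasi-projective, whenever $p:Y'\to Y$ is \'etale or is the projection $Y\times\bb A^1\to Y$.
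\end{itemize}
Examples are $c_*\circ e$, $mC_0$, $T_{y*}$ and $C_{y*}$.

\begin{thm}\label{thm:univ}
Let $\Phi$ be a local transformation with values in $B$. There is a unique power series $P\in B(pt)[[c_1,c_2,\dots]]$ with $\Phi([id_Y])=P(TY)\cap[Y]$ for all smooth quasi-projective $Y$. Moreover
\[
\Phi=\theta\circ C_{y*}
\]
for unique homomorphisms $\theta:CK(X)\to B(X)$.
\end{thm}

\begin{cor}\label{cor:rational}
Let $R$ be a $\bb Q$-algebra, and let $B=A_*\otimes R$ or, for $k=\bb C$, $B=H^{BM}_{2*}(\cdot,R)$. The local transformations are exactly the maps $(id\otimes\ell)\circ T_{y*}$, where $\ell:\bb Q[y]\to R$ is $\bb Q$-linear.
\end{cor}

Theorem \ref{thm:mult} lists the multiplicative local transformations for every $B$. The factorization through $C_{y*}$ fails if \'etale maps are replaced by open embeddings, and it fails if the condition on $\bb A^1$ is dropped (Example \ref{ex:sharp}).

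Finally, \cite[sec.~5]{BSY} writes $mC_*=gr^F_{-*}DR\circ mH$, where $mH$ is the realization in mixed Hodge modules. This factorization lifts as well. Let $\chi:K_0(MHM(X))\to F(X)$ be the stalkwise Euler characteristic.

\begin{thm}\label{thm:hodge}
For complex quasi-projective $X$ there is a transformation
\[
HC_{y*}:K_0(MHM(X))\to CK(X)[y^{-1}]
\]
commuting with proper pushdown, such that
\[
HC_{y*}\circ mH=C_{y*},\qquad \rho\circ HC_{y*}=gr^F_{-*}DR,\qquad HC_{-1*}=c_*\circ\chi .
\]
\end{thm}

Let us place these results among earlier work. The introduction of \cite{BSY} shows that an additive genus is a specialization of $\chi_y$, using projective spaces and Milnor hypersurfaces; we reuse that argument. It deduces that $T_{y*}$ is the most general additive transformation with rational coefficients among those {\em assumed\/} to come from a normalized multiplicative characteristic class. It announces a sequel on universality and points to the role of Adams and Steenrod operations. The idea of comparing the blow-up relation with algebraic cobordism is in the first version \cite[sec.~5]{BSY0}. Our proof of Theorem \ref{thm:complete} rests on theorems of Levine--Morel \cite{LM}, Levine--Pandharipande \cite{LP} and Dai--Levine \cite{DL}.

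Chern classes are obtained as leading terms of motivic Chern classes in \cite{Sch,AMSS2}, and Gandhi \cite{Ga} uses the connective formal group law for motivic Segre classes of Schubert cells. The first part of Theorem \ref{thm:univ} is an algebraic analogue of Gilkey's characterization of Pontryagin forms \cite{ABP}. Theorem \ref{thm:hodge} follows the approach to Chern classes by characteristic cycles \cite{Gi,AMSS1}. The conjectures of \cite{BSY} on rational $L$-classes are treated in \cite{FPS,Tan} and are not used here. We do not treat positive characteristic, for which see the conditional results of \cite{ASS}.

\tableofcontents

\section{Connective $K$-theory and oriented theories}\label{sec:CK}

We use the following properties of $CK$; see \cite{Cai}, \cite{DL} and \cite[app.~A]{An}.
\begin{enumerate}
\item[CK1:] $CK$ has proper pushdowns, exterior products, smooth pullbacks, refined Gysin maps for local complete intersection morphisms, and Chern class operators. They obey the same formal rules as for Chow groups \cite{Ful}, except that
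\[
c_1(L\otimes L')=c_1(L)+c_1(L')-\beta\,c_1(L)c_1(L').
\]
\item[CK2:] The map $\gamma\mapsto\bar\gamma$ respects these operations, with $c_1(L)$ acting on $G_0$ as $1-[L^\vee]$. It identifies $CK_i(X)$ with $G_0(X)$ for $i\ge\dim X$.
\item[CK3:] Taking cycles identifies $CK_i(X)/\beta CK_{i-1}(X)$ with $A_i(X)$, again compatibly with these operations.
\end{enumerate}
For a vector bundle $E$ with Chern roots $u_i$ put
\[
c^y(E):=\sum_j(-y)^jc_j(E)=\prod_i(1-yu_i).
\]
Let $Y$ be smooth of pure dimension $n$, and let $E$ have rank $r\le n$. Since $(1+y)-y(1-[L^\vee])=1+y[L^\vee]$, property CK2 gives
\begin{equation}\label{eq:rho}
\rho\bigl(c^y(E)\cap[Y]\bigr)=(1+y)^{n-r}\,\lambda_y(E^\vee)\cap[\cO_Y].
\end{equation}

By an {\em oriented homology theory\/} we mean a functor $B$ from varieties and projective morphisms to abelian groups, with compatible exterior products, whose restriction to smooth quasi-projective varieties is an oriented cohomology theory in the sense of \cite[def.~1.1.2]{LM}. Gradings are ignored. So for smooth quasi-projective $Y$ the group $B(Y)$ is a ring with unit $[Y]$, there are pullbacks and Chern classes, and pullback to a torsor under a vector bundle is bijective. Chern monomials of weight greater than $\dim Y$ vanish. The first Chern class of a tensor product of line bundles is given by a formal group law $F_B$ over $B(pt)$.

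Let $f\in B(pt)[[t]]$ with $f(0)=1$, and let $f(E)$ be the associated multiplicative class. Put
\[
d_Y:=f(TY)\cap[Y],\qquad \varepsilon(t):=t/f(t),\qquad \varepsilon(L):=\varepsilon(c_1(L)).
\]
Define a formal group law $G$ and a symmetric series $H$ by
\begin{equation}\label{eq:G}
\varepsilon(F_B(u,v))=G(\varepsilon(u),\varepsilon(v)),\qquad G(u,v)=u+v-uv\,H(u,v).
\end{equation}
The next lemma is the standard double point computation \cite{LP}, in a twisted orientation. Evident pushdowns are omitted from the notation.

\begin{lem}\label{lem:dp}
Let $W$ be a double point degeneration, assumed quasi-projective unless $B=CK$, and put $N:=\cO(W_1)|_D$. Then
\begin{enumerate}
\item $d_{W_\infty}=d_{W_1}+d_{W_2}-H(\varepsilon(N),\varepsilon(N^\vee))\cap d_D$ in $B(W)$;
\item $H(\varepsilon(N),\varepsilon(N^\vee))\cap d_D=d_{\bb P(N\oplus\cO)}$ in $B(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
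For a smooth divisor $Z\subset W$, the normal sequence and the projection formula give $d_Z=\varepsilon(\cO(Z))\cap d_W$. With $\varepsilon_j:=\varepsilon(\cO(W_j))$, two applications give $d_D=\varepsilon_1\varepsilon_2\cap d_W$. Now $\cO(W_\infty)\simeq\cO(W_1)\otimes\cO(W_2)$, so $d_{W_\infty}=G(\varepsilon_1,\varepsilon_2)\cap d_W$. This line bundle is trivial on $D$, so $\cO(W_2)|_D\simeq N^\vee$. This proves (1).

Embed $D$ in $Q:=\bb P(N\oplus\cO)$ as the section with normal bundle $N$, and apply (1) to the blow-up of $Q\times\bb P^1$ along $D\times\{0\}$. Its three divisors $W_\infty,W_1,W_2$ are all isomorphic to $Q$ over $D$. The last two meet in $D$, with normal bundles $N$ and $N^\vee$. Pushing down to $D$ gives (2).
\end{proof}

\begin{ex}\label{ex:Gy}
Take $B=CK$ and $f(t)=1-yt$, so that $f(E)=c^y(E)$. For $w=u+v-(1+y)uv$, $a=\varepsilon(u)$ and $b=\varepsilon(v)$ one finds
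\[
w=\frac{a+b-(1-y)ab}{(1+ya)(1+yb)},\qquad 1-yw=\frac{1+yab}{(1+ya)(1+yb)} .
\]
Hence $G$ is the law
\[
G_y(a,b)=\frac{a+b-(1-y)ab}{1+yab},\qquad\text{and}\qquad H=1-y+yG_y .
\]
Since $G_y(\varepsilon(N),\varepsilon(N^\vee))=0$, part (1) of the lemma becomes
\begin{equation}\label{eq:dpCK}
d_{W_\infty}=d_{W_1}+d_{W_2}-(1-y)\,d_D\qquad\text{in }CK(W).
\end{equation}
\end{ex}

\section{Integral motivic Chern classes}

In this section $d_Y:=c^y(TY)\cap[Y]$ and $s_r:=1-y+\dots+(-y)^{r-1}$.

\begin{lem}\label{lem:pb}
Let $Z$ be smooth of pure dimension $n$, and let $\pi:Q\to Z$ be the projective bundle of a vector bundle of rank $r\ge1$. Then $\pi_*d_Q=s_r\,d_Z$.
\end{lem}

\begin{proof}
By the Whitney and projection formulas it suffices to show that $\gamma:=\pi_*(c^y(T_\pi)\cap[Q])$ equals $s_r[Z]$. As $T_\pi$ has rank $r-1$, both classes lie in $\bigoplus_{i\ge n}CK_i(Z)$. On this subgroup $\rho$ is injective by CK2. By (\ref{eq:rho}) and $R\pi_*\Omega^p_\pi\simeq\cO_Z[-p]$ for $0\le p<r$,
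\[
\rho(\gamma)=(1+y)^n\,\pi_*\lambda_y(T_\pi^\vee)=(1+y)^n s_r\,[\cO_Z]=\rho(s_r[Z]).\qedhere
\]
\end{proof}

By Bittner's theorem (\cite[thm.~5.1]{Bi}, \cite[thm.~0.1]{BSY}), $K_0(var/X)$ is generated by the smooth varieties $Y$ proper over $X$, subject only to $[\emptyset\to X]=0$ and
\begin{equation}\label{eq:bl}\tag{bl}
[Bl_ZY\to X]-[E\to X]=[Y\to X]-[Z\to X].
\end{equation}
Here $Z\subset Y$ is smooth and closed, and $E$ is the exceptional divisor. One may restrict to pure-dimensional varieties, and also to quasi-projective ones.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We check that $[g:Y\to X]\mapsto g_*d_Y$ respects (\ref{eq:bl}). We may assume that $X=Y$ and that $Z$ has pure codimension $r\ge1$, with normal bundle $N$. The blow-up of $Y\times\bb P^1$ along $Z\times\{0\}$ is a double point degeneration, proper over $Y$, with
\[
W_\infty=Y,\qquad W_1=Bl_ZY,\qquad W_2=\bb P(N\oplus\cO),\qquad D=E=\bb P(N).
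\]
In $CK(Y)$, Lemma \ref{lem:pb} and $s_{r+1}=1-ys_r$ give $d_{W_2}=d_Z-y\,d_E$. So (\ref{eq:dpCK}) reads
\[
d_Y=d_{Bl_ZY}+d_Z-y\,d_E-(1-y)\,d_E=d_{Bl_ZY}+d_Z-d_E .
\]
This proves existence and uniqueness. All maps in (\ref{eq:unify}) commute with proper pushdown, so commutativity need only be checked on $[id_Y]$ for smooth $Y$. There it follows from CK3 and (\ref{eq:rho}).
\end{proof}

\begin{cor}\label{cor:props}
\begin{enumerate}
\item $C_{y*}$ commutes with exterior products. On a point it is the genus $\chi_y$, with values in $CK(pt)=\bb Z[y]$, and $C_{y*}(\bb L\alpha)=-y\,C_{y*}(\alpha)$.
\item For $p$ smooth of constant relative dimension, $C_{y*}(p^*\alpha)=c^y(T_p)\cap p^*C_{y*}(\alpha)$.
\item $C_{y*}$ vanishes on $Deg(X)$.
\item Let $g:Y\to X$ be proper, with $Y$ smooth of pure dimension $n$. Then $C_{y*}([g])\in\bigoplus_{i\le n}CK_i(X)$, and its component in $CK_n(X)$ is $g_*[\omega_Y]$.
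\end{enumerate}
\end{cor}

\begin{proof}
On smooth proper generators, (1) and (2) follow from the Whitney formula, base change and the projection formula. On a point $\rho$ is the identity. Part (3) follows from (1) and (\ref{eq:dpCK}). For (4), note that $-y=1-\beta$ and $c_j(TY)\cap[Y]\in CK_{n-j}(Y)$. So $d_Y$ has no component of degree above $n$, and its component of degree $n$ is $\prod_i(1-\beta u_i)\cap[Y]$. In $CK_n(Y)=G_0(Y)$ this is $[\omega_Y]$.
\end{proof}

\begin{ex}\label{ex:finer}
Let $X\to\bb P^2\times\bb P^2$ be the $\bb G_m^2$-torsor which trivializes $\cO(2,0)$ and $\cO(0,2)$. Let $u,v$ be the first Chern classes of the pullbacks of $\cO(1,0)$ and $\cO(0,1)$. Then
\[
A^*(X)=\bb Z[u,v]/(u^3,v^3,2u,2v).
\]
Let $Z_1,Z_2\subset X$ be the preimages of (point)$\times$(line) and (line)$\times$(point). Their tangent bundles are extensions of trivial bundles, so
\[
C_{y*}([Z_1\to X])=u^2v\cap[X],\qquad C_{y*}([Z_2\to X])=uv^2\cap[X].
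\]
In $CK(X)$ we have $2u=\beta u^2$ and $2v=\beta v^2$. Hence $\beta u^2v=2uv=\beta uv^2$, and the two subvarieties have the same class under $mC_*$. But $u^2v\neq uv^2$ in $A^*(X)$, so $c_*(1_{Z_1})\ne c_*(1_{Z_2})$. The relation used here is the classical one in the representation ring of $(\bb Z/2)^2$, compare \cite{At}.
\end{ex}

\section{Comparison with algebraic cobordism}

We need three results about algebraic cobordism $\Omega_*$.
\begin{enumerate}
\item[AC1:] $\Omega_*(X)$ is generated by the projective morphisms $Y\to X$ from smooth quasi-projective varieties, additively in disjoint unions. The relations are (\ref{eq:dp}) with $\bb P(N\oplus\cO)$ in place of $D\times\bb P^1$ \cite{LP}.
\item[AC2:] The ring $\Omega_*(pt)$ is generated by the coefficients $a_{ij}$ of its formal group law. It is also generated by the projective spaces and the Milnor hypersurfaces $H_{n,m}$. In $\Omega_*(\bb P^n\times\bb P^m)$ one has $[H_{n,m}]=\sum a_{ij}[\bb P^{n-i}\times\bb P^{m-j}]$ \cite[sec.~2.5, thm.~4.3.7]{LM}.
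\item[AC3:] Let $I$ be the kernel of $\Omega_*(pt)\to\bb Z[\beta]$, $[M]\mapsto\chi(M,\cO_M)\beta^{\dim M}$. For quasi-projective $X$, the map $[g:Y\to X]\mapsto g_*[Y]$ induces a graded isomorphism $\Omega_*(X)/I\Omega_*(X)\simeq CK(X)$ \cite{DL}.
\end{enumerate}
Put $\overline K(X):=K_0(var/X)/Deg(X)$. Let $J$ be the kernel of the surjection $\chi_y:\Omega_*(pt)\to\bb Z[y]$, and put $\Omega^y(X):=\Omega_*(X)/J\Omega_*(X)$.

\begin{prop}\label{prop:cob}
For quasi-projective $X$ the natural maps
\[
\Omega^y(X)\longrightarrow\overline K(X)\stackrel{C_{y*}}{\longrightarrow}CK(X)
\]
are well defined and bijective.
\end{prop}

\begin{proof}
A projective bundle is Zariski locally trivial, so $\bb P(N\oplus\cO)$ and $D\times\bb P^1$ have the same class in $K_0(var/D)$. By AC1 we get a surjection $\Omega_*(X)\to\overline K(X)$.

Let $M$ be a projective space or a Milnor hypersurface, of dimension $m$. It is a projective bundle over a projective space. So $\chi(M,\cO_M)=1$, and the class of $M$ in $K_0(var/pt)$ is a monic polynomial of degree $m$ in $\bb L$. By AC2, an element of $J$ is represented by a polynomial in such $M$. Its class in $K_0(var/pt)$ is a polynomial in $\bb L$ killed by $\bb L\mapsto-y$, hence is zero. Thus the first map is well defined and surjective. It remains to show that the composite is bijective.

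Let $F_n\subset\Omega^y(X)$ be the image of $\bigoplus_{i\le n}\Omega_i(X)$, and filter $CK(X)$ by the subgroups $\bigoplus_{i\le n}CK_i(X)$. Both filtrations are exhaustive and vanish for $n<0$, and the composite respects them by Corollary \ref{cor:props}(4).

The elements $[M]-[\bb P^1]^m$ generate the ideal $I$. Indeed they lie in $I$, and the quotient by them is generated by $[\bb P^1]$, which maps to $\beta$. The polynomial $\chi_y([M]-[\bb P^1]^m)$ has degree less than $m$. So, modulo $J$, this generator is a linear combination of the $[\bb P^1]^j$ with $j<m$. Therefore the surjection $\Omega_n(X)\to F_n/F_{n-1}$ kills the degree $n$ part of $I\Omega_*(X)$. By AC3 we obtain maps
\[
CK_n(X)\twoheadrightarrow F_n/F_{n-1}\longrightarrow CK_n(X),
\]
whose composite sends $g_*[\cO_Y]$ to $g_*[\omega_Y]$, by Corollary \ref{cor:props}(4).

Grothendieck duality preserves supports. So it defines compatible involutions of the groups $K_0\mathcal M_i(X)$, and hence an involution $\bb D$ of $CK_n(X)$. It satisfies $\bb D\,g_*[\cO_Y]=(-1)^ng_*[\omega_Y]$. The composite above is therefore $(-1)^n\bb D$, which is bijective. Hence $F_n/F_{n-1}\to CK_n(X)$ is bijective for every $n$.
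\end{proof}

To pass to arbitrary varieties we use the following descent property.

\begin{lem}\label{lem:mv}
Let $\pi:\tilde X\to X$ be projective and an isomorphism over the complement $U$ of a closed subvariety $Z$, and put $E=\pi^{-1}(Z)$. Then
\[
CK_i(E)\to CK_i(Z)\oplus CK_i(\tilde X)\to CK_i(X)\to0
\]
is exact.
\end{lem}

\begin{proof}
Localization and d\'evissage \cite{Qu} give the exact sequence
\[
K_1\mathcal M_i(U)\to K_0\mathcal M_i(Z)\to K_0\mathcal M_i(X)\to K_0\mathcal M_i(U)\to0
\]
and the same one for $(\tilde X,E)$. Comparing them by $\pi_*$ proves the assertion with $K_0\mathcal M_i$ in place of $CK_i$. Again by localization, the kernel of $K_0\mathcal M_i(X)\to CK_i(X)$ is the image of $\bigoplus_x k(x)^*$, where $x$ runs over the points of dimension $i+1$. Each $x$ lies in $Z$ or lifts to $\tilde X$ with the same residue field. So the kernels for $Z$ and $\tilde X$ together map onto the kernel for $X$, and exactness passes to $CK_i$.
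\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
We use induction on $\dim X$. By Chow's lemma choose $\pi$ as in Lemma \ref{lem:mv}, with $\tilde X$ quasi-projective and $\dim Z<\dim X$. The theorem holds for $\tilde X$ and $E$ by Proposition \ref{prop:cob}, and for $Z$ by induction. Surjectivity for $X$ follows from the lemma.

By (add), any $\alpha\in\overline K(X)$ lifts to $\overline K(Z)\oplus\overline K(\tilde X)$. If $C_{y*}(\alpha)=0$, the lemma shows that this lift comes from $\overline K(E)=CK(E)$. So $\alpha=0$.
\end{proof}

Let $F_iG_0(X)$ denote the filtration by dimension of support.

\begin{cor}\label{cor:kernel}
\begin{enumerate}
\item The image of $mC_*$ is $\bigoplus_{i\ge0}(1+y)^iF_iG_0(X)$.
\item $mC_*(\alpha)=0$ if and only if $(\bb L-1)^N\alpha\in Deg(X)$ for some $N\ge0$.
\item $T_{y*}(\alpha)=0$ in $A_*(X)\otimes\bb Q[y]$ if and only if $N\alpha\in Deg(X)$ for some $N\ge1$.
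\end{enumerate}
\end{cor}

\begin{proof}
The map $CK_i(X)\to G_0(X)$ has image $F_iG_0(X)$, and its kernel consists of the elements killed by a power of $\beta$. This gives (1) and (2). By Riemann--Roch \cite[sec.~18.3]{Ful}, the maps $td_*$ and $A_i(X)\to F_iG_0(X)/F_{i-1}G_0(X)$ are rationally bijective. By CK3 and induction on $i$, the map $CK_i(X)\to G_0(X)$ is then rationally injective. So is $td_{(1+y)}\circ\rho$, which gives (3).
\end{proof}

For $k=\bb C$ and $X$ compact put $S(X):=\Omega^{SO}_*(X)\otimes_{\Omega^{SO}_*}\bb Z$, where the oriented bordism ring acts on $\bb Z$ by the signature. The homology $L$-classes of manifolds over $X$ factor through $S(X)$. So do Sullivan's $KO[\frac12]$-orientations, with degrees taken modulo $4$ \cite{Su}.

\begin{cor}\label{cor:sign}
For compact complex algebraic $X$ there is a unique homomorphism $CK(X)/(y-1)\to S(X)$ which sends $C_{1*}([Y\to X])$ to $[Y\to X]\otimes1$ for every smooth projective $Y$.
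\end{cor}

\begin{proof}
The relations AC1 hold in complex bordism, by Lemma \ref{lem:dp} with $f=1$. So we have a map $\Omega_*(X)\to S(X)$. It factors through $\Omega^y(X)/(y-1)$, since $\chi_1$ is the signature. For projective $X$ we conclude by Proposition \ref{prop:cob}. For any compact $X$, the relations (\ref{eq:bl}) with $Y$ quasi-projective and (\ref{eq:dp}) are pushed down from projective varieties. So they hold in $S(X)$, and Bittner's theorem and Theorem \ref{thm:complete} apply. Multiplication by $1-y=\chi_y(\bb P^1)$ becomes zero in $S(X)$.
\end{proof}

\section{Classification of local transformations}

Every smooth quasi-projective variety $Y$ has a {\em Jouanolou torsor\/}, that is, a torsor under a vector bundle on $Y$ whose total space is affine \cite{Jo}. Morphisms from affine varieties to $Y$ lift to it. Two vector bundles are {\em stably isomorphic\/} if they become isomorphic after adding trivial bundles, possibly of different ranks.

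Fix a local transformation $\Phi$ and put $d_Y:=\Phi([id_Y])$. The main step is to show that $d_Y$ depends only on the tangent bundle, in the following sense.

\begin{lem}\label{lem:tube}
Let $S$ be smooth, connected and affine, and let $g:S\to Y$ and $g':S\to Y'$ be morphisms to smooth quasi-projective varieties. If $g^*TY$ and $g'^*TY'$ are stably isomorphic, then $g^*d_Y=g'^*d_{Y'}$.
\end{lem}

\begin{proof}
By locality, $g^*d_Y$ does not change if $g$ is replaced by any lift $S\to Y\times\bb A^a$. Using a closed embedding $S\subset\bb A^m$, we may thus assume that $g$ and $g'$ are closed embeddings with $g^*TY\simeq g'^*TY'$. Exact sequences of vector bundles on $S$ split, and $TS$ is a direct summand of $\cO_S^m$. So after one more multiplication of $Y$ and $Y'$ by $\bb A^m$, there is an isomorphism of normal bundles $\sigma:N_{S/Y}\to N_{S/Y'}$.

Let $T\to Y\times Y'$ be a Jouanolou torsor, and lift $(g,g')$ to a closed embedding $S\subset T$, with ideal $\mathcal I$. Let $Q$ be the relative tangent bundle of the smooth morphism $T\to Y$. There is an exact sequence
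\[
0\to Q|_S\to N_{S/T}\to N_{S/Y}\to0 .
\]
The map $N_{S/T}\to N_{S/Y}\oplus N_{S/Y'}$ is surjective, so $(id,\sigma)$ lifts to a map $\lambda:N_{S/Y}\to N_{S/T}$. This splits the sequence. Let $r:N_{S/T}\to Q|_S$ be the retraction with kernel $\operatorname{im}\lambda$. It is a section of $\mathcal I/\mathcal I^2\otimes Q$. Since $T$ is affine, it lifts to a section $s$ of $\mathcal I\otimes Q$.

The derivative of $s$ along $S$ is the surjection $r$. So the zero scheme of $s$ is smooth near $S$, and the normal bundle of $S$ in it is $\operatorname{im}\lambda$. This bundle maps isomorphically to both $N_{S/Y}$ and $N_{S/Y'}$. Hence an open neighbourhood $U$ of $S$ in the zero scheme is \'etale over both $Y$ and $Y'$. It is quasi-affine, and locality gives $g^*d_Y=d_U|_S=g'^*d_{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $\Gamma\to Gr(r,n)$ be a Jouanolou torsor of the Grassmannian of rank $r$ quotients of $k^n$, and let $\mathcal E$ be the pullback of the universal quotient. Let $\nu$ be the normal bundle of $\Gamma$ in some affine space. Let $V$ be the total space of $\mathcal E\oplus\nu$, with zero section $z$. Then $z^*TV$ is stably isomorphic to $\mathcal E$. Put
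\[
P_{r,n}:=z^*d_V\in B(\Gamma)=B(Gr(r,n)).
\]
The standard embeddings of $Gr(r,n)$ into $Gr(r,n+1)$ and $Gr(r+1,n+1)$ lift to the torsors and preserve the stable class of $\mathcal E$. By Lemma \ref{lem:tube} the $P_{r,n}$ are compatible under these embeddings. The ring $B(Gr(r,n))$ is the quotient of $B(pt)[c_1,\dots,c_r]$ by homogeneous relations of weight greater than $n-r$. So the $P_{r,n}$ define a power series $P$, and no other series can have the required property.

Let $Y$ be smooth, connected and quasi-projective, with a Jouanolou torsor $g:S\to Y$. Since $S$ is affine, $g^*TY\simeq h^*\mathcal E$ for some $r,n$ and some $h:S\to\Gamma$. Lemma \ref{lem:tube}, applied to $g$ and $z\circ h$, gives $g^*d_Y=P(g^*TY)\cap[S]$. As $g^*$ is bijective, $d_Y=P(TY)\cap[Y]$.

By Theorem \ref{thm:complete} it remains to show that $\Phi$ kills the elements (\ref{eq:dp}). We may take $X=W$ and replace $D\times\bb P^1$ by $\bb P(N\oplus\cO)$. We must then prove
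\begin{equation}\label{eq:dpB}
d_{W_\infty}-d_{W_1}-d_{W_2}+d_{\bb P(N\oplus\cO)}=0\qquad\text{in }B(W).
\end{equation}
This is linear in $P$ and involves only finitely many terms of $P$. Lemma \ref{lem:dp} proves the corresponding identity in the theory $B\otimes\bb Z[b_1,b_2,\dots]$ for the multiplicative class of $f(t)=1+\sum b_it^i$. The coefficients of the monomials in the $b_i$ of this class are the monomial symmetric functions of the Chern roots. These span all polynomials in the Chern classes, so (\ref{eq:dpB}) holds for $P$.
\end{proof}

\begin{rem}
Suppose that $d_{Y\times\bb A^1}=a\cdot p^*d_Y$ for a fixed unit $a\in B(pt)$, as happens for $mC_*$ after inverting $a=1+y$. Then the same proof applies to the classes $a^{-\dim Y}d_Y$. The four varieties in (\ref{eq:dpB}) have the same dimension, so $\Phi$ still factors through $C_{y*}$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
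The maps $(id\otimes\ell)\circ T_{y*}$ are local. Given $\Phi$, let $\ell$ be the linear extension of $\theta:\bb Z[y]=CK(pt)\to R$. Then $\Phi-(id\otimes\ell)\circ T_{y*}$ is local and vanishes for $X=pt$. So the weight $n$ part of its series $P$ has degree zero on every $n$-dimensional product of projective spaces. The Chern numbers of these products form an invertible matrix over $\bb Q$ \cite[thm.~16.7]{MS}. Hence $P=0$, and the difference vanishes on all generators of $K_0(var/X)$.
\end{proof}

Call $\Phi$ {\em multiplicative\/} if it commutes with exterior products and $\Phi([id_{pt}])=1$.

\begin{thm}\label{thm:mult}
The multiplicative local transformations with values in $B$ correspond bijectively to the pairs $(\eta,\phi)$, with $\eta\in B(pt)$ and $\phi(t)=t+\dots\in B(pt)[[t]]$, such that
\begin{equation}\label{eq:phi}
\phi(F_B(u,v))=\phi(u)+\phi(v)-(1+\eta)\,\phi(u)\phi(v).
\end{equation}
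The corresponding transformation has $\Phi(\bb L)=-\eta$, and its normalization is the multiplicative class of
\[
f(t)=\frac{t}{\phi(t)}-\eta t .
\]
\end{thm}

\begin{proof}
Let $\Phi$ be multiplicative. For the varieties $V,V'$ attached above to two Grassmannians we have $d_{V\times V'}=d_V\times d_{V'}$. So $P$ is the multiplicative class of a series $f$ with $f(0)=1$.

Conversely, let $f$ be any series with $f(0)=1$. By Lemma \ref{lem:dp} and AC1, the formula $[g:Y\to X]\mapsto g_*(f(TY)\cap[Y])$ defines a multiplicative map $\Psi:\Omega_*(X)\to B(X)$. Let $\psi$ be its value for $X=pt$. If $\Psi$ comes from a transformation on $K_0(var/\cdot)$, then $\psi(J)=0$ by Proposition \ref{prop:cob}. If $\psi(J)=0$, the same proposition shows that $\Psi$ respects (\ref{eq:bl}) for quasi-projective $Y$. By Bittner's theorem it then defines a transformation on all $K_0(var/X)$, which is local and multiplicative. So we have to decide when $\psi$ is a specialization $\chi_\eta$ of $\chi_y$.

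Apply $\Psi$ to the formula for $[H_{n,n}]$ in AC2. With $\varepsilon_1=\varepsilon(\cO(1,0))$, $\varepsilon_2=\varepsilon(\cO(0,1))$ and $G$ as in (\ref{eq:G}), we get
\[
G(\varepsilon_1,\varepsilon_2)=\sum\psi(a_{ij})\,\varepsilon_1^i\varepsilon_2^j\qquad\text{in }B(\bb P^n\times\bb P^n)
\]
for all $n$. So the $\psi(a_{ij})$ are the coefficients of $G$. By Example \ref{ex:Gy}, the $\chi_y(a_{ij})$ are in particular the coefficients of $G_y$. Since the $a_{ij}$ generate $\Omega_*(pt)$, we have $\psi=\chi_\eta$ if and only if $G=G_\eta$, and then $G$ determines $\eta$.

By the same example, $t/(1-\eta t)$ is an isomorphism from the law $u+v-(1+\eta)uv$ to $G_\eta$. So $G=G_\eta$ means that $t/f(t)=\phi/(1-\eta\phi)$ for a series $\phi$ satisfying (\ref{eq:phi}).
\end{proof}

\begin{ex}
Let $B=A_*\otimes R$, so that $F_B(u,v)=u+v$.
\begin{enumerate}
\item If $R$ is a $\bb Q$-algebra, then $\phi=\sum_{n\ge1}(-1-\eta)^{n-1}t^n/n!$, and $f$ is Hirzebruch's series $Q_\eta$.
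\item For $R=\bb Z$ this series is integral only when $\eta=-1$. So $c_*\circ e$ is the only multiplicative local transformation with values in integral Chow groups.
\item For $R=\bb F_p$, equation (\ref{eq:phi}) gives $(1-(1+\eta)\phi)^p=1$. So $\eta=-1$, and the solutions are the additive series $\phi=t+\sum_{i\ge1}a_it^{p^i}$. These are the series which define the Steenrod operations mentioned in the introduction of \cite{BSY}.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:sharp}
Both parts of locality are needed. We use a stable birational invariant, in the spirit of \cite{LL}. Let $k=\bb C$. For smooth connected $Y$ put $\mu(Y)=1$ if $Y$ is unirational, and $\mu(Y)=0$ otherwise. Consider
\[
d'_Y:=\mu(Y)[\cO_Y]\in G_0(Y),\qquad d''_Y:=\mu(Y)[pt]\in H_0^{BM}(Y,\bb Z).
\]
In both cases the class of $Bl_ZY$ pushes down to that of $Y$, and the class of $E$ to that of $Z$. So both define transformations on $K_0(var/X)$.

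The first commutes with restriction to open subsets and with pullback to $Y\times\bb A^1$. The second commutes with pullback along every \'etale map $Y'\to Y$ of smooth connected varieties. Indeed $H_0^{BM}(Y')=0$ unless $Y'$ is compact. In that case the map is a finite covering of a compact variety. If either variety is unirational then $Y$ is, and the covering is trivial by \cite{Se}.

Neither transformation factors through $C_{y*}$. For a smooth projective curve $C$ of genus $2$ we have $\chi_y(\bb P^1\sqcup C)=0$, while both take the value $1$ on $[\bb P^1\sqcup C\to pt]$.
\end{ex}

\section{Integral classes of mixed Hodge modules}

Let $k=\bb C$, and let $X$ be closed in a smooth quasi-projective variety $M$ of pure dimension $m$. A mixed Hodge module on $X$ is represented by a filtered right $\mathcal D_M$-module $(\mathcal N,F)$ supported on $X$. We regard $\mathcal G:=gr^F\mathcal N$ as a $\bb G_m$-equivariant coherent sheaf on $T^*M$, and let $q$ be the character corresponding to degree $-1$. We use the following facts \cite{Sa1,Sa2}.
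\begin{enumerate}
\item[HM1:] The functor $\mathcal N\mapsto\mathcal G$ is exact, and $\mathcal G$ is supported on a conic Lagrangian subvariety $\Lambda\subset T^*M|_X$. The derived restriction of $\mathcal G$ to the zero section is $gr^FDR(\mathcal N)$. For $q=-y$, its class in $G_0(X)[q^{\pm1}]$ is $gr^F_{-*}DR([\mathcal N])$.
\item[HM2:] For $\bb Q_M^H[m]$ the sheaf $\mathcal G$ is $\omega_M\otimes q^m$ on the zero section.
\item[HM3:] For a projective morphism $p:M\to M'$ of smooth varieties consider
\[
T^*M\stackrel{\delta}{\longleftarrow}M\times_{M'}T^*M'\stackrel{\varpi}{\longrightarrow}T^*M'.
\]
The cohomology sheaves of $R\varpi_*L\delta^*\mathcal G$ are the $gr^F\mathcal H^jp_*\mathcal N$. This combines Laumon's formula \cite{La} with the strictness of the direct image.
\end{enumerate}
In HM3 the set $\Lambda':=\varpi(\delta^{-1}\Lambda)$ is isotropic \cite[prop.~8.3.11]{KS}, so its dimension is at most $m':=\dim M'$.

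\begin{proof}[Proof of Theorem \ref{thm:hodge}]
{\em Construction.} For a cone $V$ put $V_n:=V\times^{\bb G_m}(\bb A^{n+1}\setminus0)$, with the action chosen so that $q$ induces $\cO(-1)$ on $\bb P^n$. The sheaf $\mathcal G$ descends to a class
\[
[\mathcal G_n]\in G_0(\Lambda_n)=CK_{m+n}(\Lambda_n).
\]
The refined Gysin map of the zero section gives $0^![\mathcal G_n]\in CK_n(X\times\bb P^n)$. These classes are compatible with restriction to $\bb P^{n-1}$, because the $[\mathcal G_n]$ are. By the projective bundle theorem there are unique $\gamma_i\in CK_i(X)$ with
\[
0^![\mathcal G_n]=\sum_{i=0}^n\gamma_i\times[\bb P^{n-i}]\qquad\text{for all }n.
\]
Put $\gamma:=(\gamma_i)\in\prod_iCK_i(X)$. By HM1 it is additive in $\mathcal N$. The operator $-y=1-\beta$ is invertible on this product, which therefore contains $CK(X)[y^{-1}]$.

In $G_0(\bb P^n)$ we have $[\cO_{\bb P^{n-i}}]=(1-q)^i$. So CK2 and HM1 give
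\begin{equation}\label{eq:series}
\sum_i(1+y)^i\,\bar\gamma_i=gr^F_{-*}DR([\mathcal N])\qquad\text{in }G_0(X)[[1+y]].
\end{equation}
The right side becomes a polynomial after multiplication by some $y^r$. Since $CK_i(X)=G_0(X)$ for large $i$, almost all components of $y^r\gamma$ vanish. Hence $HC_{y*}([\mathcal N]):=\gamma$ lies in $CK(X)[y^{-1}]$, and (\ref{eq:series}) says that $\rho\circ HC_{y*}=gr^F_{-*}DR$.

{\em Pushdown.} In the situation of HM3 we claim that
\[
\varpi_*\delta^![\mathcal G_n]=\sum_j(-1)^j\bigl[(gr^F\mathcal H^jp_*\mathcal N)_n\bigr]\qquad\text{in }CK_{m'+n}(\Lambda'_n).
\]
Since $\dim\Lambda'_n\le m'+n$, this group is $G_0(\Lambda'_n)$, where the claim is HM3. Now apply $0^!$. It commutes with proper pushdown, and $0^!\delta^!=0^!$ because $\delta$ preserves zero sections. So $HC_{y*}$ commutes with $p_*$.

Let $X\to X'$ be proper, with arbitrary closed embeddings $X\subset M$ and $X'\subset M'$. Choose smooth projective compactifications $\overline M$ and $\overline{M'}$. The graph embeds $X$ in $M\times M'$, and it remains closed in $M\times\overline{M'}$ and in $\overline M\times M'$. The construction does not change when the ambient variety is replaced by an open neighbourhood of $X$. So the projections to $M$ and to $M'$ show that $HC_{y*}$ commutes with pushdown along $X\to X'$. For $X=X'$ this proves independence of the embedding.

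{\em Normalization.} Let $X=M$, and let $\mathcal N$ underlie $\bb Q_M^H[m]$. The zero section $M\times\bb P^n$ has normal bundle $\nu=T^*M\boxtimes\cO(-1)$, and $\mathcal G_n=\det\nu$ by HM2. For a line bundle $L$, CK1 gives $(1-\beta c_1(L^\vee))\,c_1(L)=-c_1(L^\vee)$, and the first factor is multiplication by $[L]$. With $h=c_1(\cO(1))$ and the Chern roots $u_i$ of $TM$, the self-intersection formula therefore yields
\begin{align*}
0^![\mathcal G_n]&=(-1)^mc_m(\nu^\vee)\cap[M\times\bb P^n]\\
&=(-1)^m\prod_i\bigl(h+(1-\beta h)u_i\bigr)\cap[M\times\bb P^n].
\end{align*}
Passing to $\gamma$ amounts to setting $h=1$. This gives $(-1)^mc^y(TM)\cap[M]$. Thus $HC_{y*}\circ mH$ and $C_{y*}$ agree on $[id_M]$, and hence everywhere, since both commute with proper pushdown.

{\em The value $y=-1$.} By CK3, the class $\gamma$ modulo $\beta$ depends only on the cycle of $\mathcal G$, that is, on the characteristic cycle. That cycle is determined by the constructible function $\chi([\mathcal N])$ \cite{Gi}, \cite[sec.~9.7]{KS}. So $HC_{-1*}$ factors through $\chi$. The map $\chi\circ mH=e$ is surjective, and $C_{-1*}=c_*\circ e$ by (\ref{eq:unify}). Hence $HC_{-1*}=c_*\circ\chi$.
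\end{proof}

\begin{rem}
By Theorems \ref{thm:complete} and \ref{thm:hodge}, a mixed Hodge module on a quasi-projective $X$ determines a canonical element of $(K_0(var/X)/Deg(X))[\bb L^{-1}]$ with the same motivic Chern, Hirzebruch and integral Chern classes. This applies to the intersection complex, and also to modules which are not of geometric origin.
\end{rem}

\end{document}
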